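\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\up}{^{\uparrow}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\title{An elliptic $q\mathrm{RS}t$: Probabilistic Robinson--Schensted--Knuth correspondences for Macdonald weights on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

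\begin{abstract}
We extend the $q\mathrm{RS}t$ correspondence of Aigner and Frieden from Young's lattice to cylindric partitions of any period $(m,n)$, and from single cells to arbitrary horizontal and vertical strips. This gives probabilistic versions of RSK, dual RSK and the Bender--Knuth involutions for cylindric tableaux with Macdonald weights. The probabilities are built from theta functions with nome $q^mt^n$, and they are nonnegative for all $q,t\in(0,1)$. We recover $q\mathrm{RS}t$ as $m,n\to\infty$, and the deterministic cylindric RSK correspondence as $q,t\to0$.
\end{abstract}

\section{Introduction}

In Fomin's approach \cite{Fo}, the Robinson--Schensted--Knuth (RSK) correspondence is assembled from a local rule which proves a commutation relation between up and down operators on Young's lattice. The same rule makes sense for cylindric partitions. These are infinite staircases which repeat after $m$ columns and $n$ rows, and ordinary partitions are their limit as $m,n\to\infty$. Cylindric RSK was introduced by Neyman \cite{Ne}, and has been studied through growth diagrams by Elizalde \cite{El} and Dobner \cite{Do}. It proves the Schur case $P=Q=s$ of the cylindric Cauchy identity
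\begin{equation}\label{eq:cauchy}
\sum_\mu P_{\rho/\mu}(\mathbf x)\,Q_{\la/\mu}(\mathbf y)=\sum_\nu P_{\nu/\la}(\mathbf x)\,Q_{\nu/\rho}(\mathbf y).
\end{equation}

Once tableaux carry Macdonald's $(q,t)$-weights, bijections have to be replaced by random maps. Such maps were first found for $q$-Whittaker and Hall--Littlewood functions \cite{OP,BP,MP,BM}. For general $q$ and $t$, Aigner and Frieden \cite{AF} constructed a local rule for single cells, which yields their correspondence $q\mathrm{RS}t$ for permutations. Frieden and Schreier-Aigner \cite{FS} extended it to a dual RSK. Schreier-Aigner and Valencia-Porras \cite{SV} showed that the problems of lifting RSK and the Bender--Knuth involution are equivalent when certain limits exist, and they lifted a special case of the latter. All of these constructions take place on Young's lattice.

In this paper we construct such correspondences on every cylinder. We read Macdonald's hook products on cylindric diagrams, where they become convergent infinite products. Our main result, Theorem \ref{thm:main}, gives a probabilistic bijection with nonnegative probabilities for the commutation of \emph{any} two of the resulting operators that add or remove horizontal or vertical strips. It yields a symmetric RSK correspondence proving \eqref{eq:cauchy}, a dual RSK correspondence, and Bender--Knuth moves (Theorem \ref{thm:global}). The local probabilities are products of theta functions for dual RSK, and for RSK when one of the two tableaux is standard. In general they are the exit probabilities of an explicit finite Markov chain.

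The correspondence has the expected degenerations. For $q,t\to0$ it becomes deterministic cylindric RSK. For $m,n\to\infty$ it becomes a correspondence for nonnegative integer matrices whose restriction to permutations is $q\mathrm{RS}t$. The insertion and bumping probabilities, which are defined separately in \cite{AF}, are limits of the single formula \eqref{eq:onebox}.

We do not claim novelty for the commutation relations as identities. They are lattice forms of relations among the elliptic difference operators of Ruijsenaars \cite{Ru} and Noumi--Sano \cite{NS}; see \cite{vDG} for the restriction of the former to bounded partitions, and \cite{Ko} for cylindric Hall--Littlewood and $q$-Whittaker functions. Given such an identity, one can always forget the input and resample the output from its weight, as in \cite{Li}. That procedure does not prove the identity, and it extends neither RSK nor $q\mathrm{RS}t$. Our rules draw on four earlier ideas: the use of the Frobenius determinant by Kajihara and Noumi \cite{KN}, the Wronski relation of \cite{NS}, the involution principle of Garsia and Milne \cite{GM}, and the link between RSK and Bender--Knuth moves described in \cite{SV}.

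In \S\ref{sec:cyl} we recall cylindric growth diagrams, and in \S\ref{sec:weights} we define and compute the weights. The correspondence is constructed in \S\ref{sec:def}, and its specializations are treated in \S\ref{sec:spec}.

\subsection*{Notation}
We fix integers $m,n\ge1$ and real numbers $q,t\in(0,1)$, and set
\[
p=q^mt^n,\qquad (x;p)_k=\prod_{0\le i<k}(1-xp^i),\qquad \theta(x)=(x;p)_\infty(p/x;p)_\infty .
\]
We have $\theta(p/x)=\theta(x)$ and $\theta(1/x)=-\theta(x)/x$. The function $\theta$ is positive on $(-\infty,0)$ and on $(p,1)$, and negative on $(1,1/p)$. Diagrams are in French notation, and the cell $(c,r)$ is the unit square with upper right corner $(c,r)$.

\section{Cylindric RSK via local growth rules}\label{sec:cyl}

A \emph{cylindric partition} is a weakly decreasing integer sequence $\la=(\la_r)_{r\in\Z}$ with $\la_{r+n}=\la_r-m$. Its diagram $\{(c,r):c\le\la_r\}$ is invariant under translation by $(-m,n)$. Whenever we count cells, or sum or multiply over them, we take one cell from each orbit of this translation. Rows, columns and neighbors always refer to the plane. Put $\la'_c=\max\{r:\la_r\ge c\}$, and let $\la\up$ be $\la$ moved up one row, so that $\la\up_r=\la_{r-1}$.

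A skew shape is a \emph{horizontal} (resp., \emph{vertical}) \emph{strip} if it has at most one cell in each column (resp., row). We write $\la\prec\nu$ if $\nu/\la$ is a horizontal strip. This is equivalent to $\la\subseteq\nu\subseteq\la\up$, and hence to $\nu\prec\la\up$. A \emph{tableau} $T$ of shape $\nu/\la$ is a chain $\la=T^{(0)}\prec\dots\prec T^{(N)}=\nu$. Its \emph{content} is the sequence of sizes $|T^{(i)}/T^{(i-1)}|$, and $\mathbf x^T$ is the monomial with these exponents. \emph{Dual tableaux} are defined in the same way using vertical strips.

For cylindric partitions $\la,\rho$ and $k\ge0$, let
\begin{align*}
\D_k(\la,\rho)&=\{\mu:\ \mu\prec\la,\ \mu\prec\rho,\ |(\la\cap\rho)/\mu|=k\},\\
\U_k(\la,\rho)&=\{\nu:\ \la\prec\nu,\ \rho\prec\nu,\ |\nu/(\la\cup\rho)|=k\}.
\end{align*}
A \emph{local growth rule} assigns an element $\nu\in\U_k(\la,\rho)$ to each $\mu\in\D_k(\la,\rho)$. Cylindric RSK uses the bijection
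\begin{equation}\label{eq:toggle}
\nu_r=\max(\la_r,\rho_r)+\min(\la_{r-1},\rho_{r-1})-\mu_{r-1}.
\end{equation}

Suppose $A$ and $B$ are tableaux of shapes $\rho/\mu$ and $\la/\mu$, with $N$ and $M$ steps. Put $\Lambda_{i,0}=A^{(i)}$ and $\Lambda_{0,j}=B^{(j)}$. Use the local rule to compute $\Lambda_{i,j}$ from $\Lambda_{i-1,j-1}$ and its neighbors $\Lambda_{i-1,j}$ and $\Lambda_{i,j-1}$. The output of this \emph{growth diagram} is the pair of tableaux $P^{(i)}=\Lambda_{i,M}$ and $Q^{(j)}=\Lambda_{N,j}$. They have shapes $\nu/\la$ and $\nu/\rho$, where $\nu=\Lambda_{N,M}$, and the same contents as $A$ and $B$.

\section{Macdonald weights on the cylinder}\label{sec:weights}

\subsection{Up and down operators}

A cell $x=(c,r)\in\la$ has arm $a=\la_r-c$ and leg $\ell=\la'_c-r$. Put
\[
b_\la(x)=b(a,\ell)=\frac{1-q^at^{\ell+1}}{1-q^{a+1}t^{\ell}},
\]
and put $b_\la(x)=1$ for $x\notin\la$. Let $\mathcal C$ and $\mathcal R$ be the unions of the columns and of the rows that meet $\nu/\la$. As in \cite[Ch.~VI (6.24)]{Mac}, define
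\begin{align*}
\psi_{\nu/\la}&=\prod_{x\notin\mathcal C}\frac{b_\la(x)}{b_\nu(x)},&
\vp_{\nu/\la}&=\prod_{x\in\mathcal C}\frac{b_\nu(x)}{b_\la(x)}&&\text{for horizontal strips},\\
\psi'_{\nu/\la}&=\prod_{x\notin\mathcal R}\frac{b_\nu(x)}{b_\la(x)},&
\vp'_{\nu/\la}&=\prod_{x\in\mathcal R}\frac{b_\la(x)}{b_\nu(x)}&&\text{for vertical strips}.
\end{align*}
These products converge to positive numbers, since $b(a,\ell)=1+O(q^at^\ell)$ and each arm occurs once in each of $n$ rows. The weights $\psi_T,\vp_T$ of a tableau, and the weight $\vp'_T$ of a dual tableau, are the products over its strips. In \eqref{eq:cauchy}, we take $P_{\nu/\la}=\sum_T\psi_T\mathbf x^T$ and $Q_{\nu/\la}=\sum_T\vp_T\mathbf x^T$, summed over tableaux of shape $\nu/\la$. Define linear operators by
\[
U_k\la=\sum_\nu\psi_{\nu/\la}\nu,\quad D_k\la=\sum_\mu\vp_{\la/\mu}\mu,\quad
U^*_k\la=\sum_\nu\vp'_{\nu/\la}\nu,\quad D^*_k\la=\sum_\mu\psi'_{\la/\mu}\mu .
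\]
The first two sums run over horizontal strips of size $k$, and the last two over vertical strips of size $k$.

The \emph{type} of an increasing chain of strips is the word which records, in order, $\h_k$ for a horizontal strip of size $k$ and $\vv_k$ for a vertical one. The type is part of the data of the chain. The \emph{weight} of the chain is the product of $\psi$ over its horizontal steps and $\vp'$ over its vertical steps.

\subsection{The weight of a chain with two steps}

We use the standard device of encoding hook products by Laurent polynomials. The \emph{position} of the lattice point $(c,r)$ is $q^{-c}t^r$. The position of a cell is that of its lower left corner, $\chi(c,r)=q^{1-c}t^{r-1}$. A step left multiplies positions by $q$, a step up by $t$, and a period by $p$.

The \emph{character} of a set of cells is the sum of their positions in the ring $\Z[q^{\pm1},t^{\pm1}]/(q^mt^n-1)$, where $q,t$ are regarded as formal. In this ring, a bar inverts $q$ and $t$, and $|f|^2=f\bar f$. For a monomial $x$, let $F(x)=(\tilde x;p)_\infty$, where $\tilde x$ is the real number in $[p,1)\cap xp^{\Z}$. Extend $F$ to the ring by $F(f+g)=F(f)F(g)$. If the value of the monomial $x$ lies in $(p,1)$, then $F(x+\bar x)=\theta(x)$.

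\begin{lem}\label{lem:char}
\begin{enumerate}
\item If $\la\prec\nu$, then $\vp_{\nu/\la}=\psi_{\la\up/\nu}$.
\item Let $\la\subseteq\nu\subseteq\ka$ be a chain of two strips, whose characters are $X$ and $X'$ in this order. Its weight is $\Gamma\,F(\Omega)$, where $\Gamma>0$ depends only on $\la$ and $\ka$, and
\[
\Omega=\begin{cases}
|(1-t)X+(1-q)X'|^2&\text{for type }\vv\h,\\
|(1-\bar q)X+(1-\bar t)X'|^2&\text{for type }\h\vv,\\
(1-q)\Xi+(1-\bar q)\ov\Xi&\text{for type }\h\h,
\end{cases}
\]
with $\Xi=|X|^2+|X'|^2+(1-\bar t)X'\ov X$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $v_r=\chi(\la_r+1,r)$ and $w_c=\chi(c,\la'_c+1)$, and let $V_\la=\sum_{r=1}^nv_r$ and $W_\la=\sum_{c=1}^mw_c$. The boundary of $\la$ has a vertical edge from $v_r$ to $tv_r$ and a horizontal edge from $\bar qw_c$ to $w_c$. The changes of position over one period sum to zero, so we may define
\[
Y_\la=(1-t)V_\la=(1-\bar q)W_\la .
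\]
We drop the subscript $\la$. If $\nu/\la$ has character $X$, then $V_\nu=V-(1-\bar q)X$ and $W_\nu=W-(1-t)X$.

A cell $(c,r)\in\la$ satisfies $w_c\bar v_r=q^{a+1}t^{\ell+1}$. Consider the cells of $\la$ in row $r$ whose column is congruent to $c$ modulo $m$. The rightmost one has $a<m$ and $\ell<n$, and moving $m$ steps left adds $(m,n)$ to $(a,\ell)$. So the product of $b_\la$ over these cells is $F(\gamma w_c\bar v_r)$, where $\gamma=\bar q-\bar t$.

For a horizontal strip, the columns in $\mathcal C$ contribute $X$ to $W$ and $tX$ to $W_\nu$. For a vertical strip, the rows in $\mathcal R$ contribute $X$ to $V$ and $\bar qX$ to $V_\nu$. Therefore
\begin{equation}\label{eq:chars}
\begin{aligned}
\psi_{\nu/\la}&=F\big(\gamma(1-q)(W-X)\ov X\big)=F\big(-\gamma(qY+(1-q)X)\ov X\big),\\
\vp_{\nu/\la}&=F\big(\gamma X(t\ov V_\nu-\ov V)\big)=F\big(\gamma tX(\ov Y-(1-q)\ov X)\big),\\
\vp'_{\nu/\la}&=F\big(\gamma(W-qW_\nu)\ov X\big)=F\big(\gamma q((1-t)X-Y)\ov X\big).
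\end{aligned}
\end{equation}
The strip $\la\up/\nu$ has character $W-X$, and $W_\nu-(W-X)=tX$. By the first line, $\psi_{\la\up/\nu}=F(\gamma(1-q)tX(\ov W-\ov X))$. This equals the second line, which proves (1).

For (2), put $g_\la=F(\bar tW_\la\ov V_\la)$. Then
\[
g_\nu/g_\la=F\big(X\ov Y+q\bar t\,Y\ov X+\bar t(1-q)(1-t)|X|^2\big).
\]
Comparing with \eqref{eq:chars}, the weight of a single step is
\[
\frac{g_\nu}{g_\la}\,F\big(-X\ov Y-\ov XY+|(1-\epsilon)X|^2\big),
\]
where $\epsilon=q$ for a horizontal step and $\epsilon=t$ for a vertical step. Multiply two such weights, using $Y_\nu=Y-(1-t)(1-\bar q)X$. With $C=X+X'$ and $\Gamma=(g_\ka/g_\la)F(-C\ov Y-\ov CY)$, we get
\[
\Omega=|(1-\epsilon)X|^2+|(1-\epsilon')X'|^2+(1-\bar t)(1-q)X'\ov X+(1-t)(1-\bar q)X\ov{X'} .
\]
This is the stated expression in each of the three cases.
\end{proof}

\section{Definition of the correspondence}\label{sec:def}

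\subsection{Probabilistic bijections}

We use the notion introduced by Bufetov and Petrov \cite{BuP}, under the name given to it in \cite{AF}. Unlike \cite{AF}, we make nonnegativity part of the definition.

\begin{defn}
Let $\mathcal X,\mathcal Y$ be finite sets with positive weights $\omega$. A \emph{probabilistic bijection} $\mathcal X\to\mathcal Y$ consists of a probability distribution $\cP(x\to\cdot)$ on $\mathcal Y$ for each $x\in\mathcal X$, and a probability distribution $\ov\cP(\cdot\leftarrow y)$ on $\mathcal X$ for each $y\in\mathcal Y$, such that
\begin{equation}\label{eq:compat}
\omega(x)\,\cP(x\to y)=\ov\cP(x\leftarrow y)\,\omega(y).
\end{equation}
\end{defn}

Summing \eqref{eq:compat} shows that the two sets have the same total weight. Probabilistic bijections can be reversed and composed, and they remain valid when all weights are multiplied by one constant. In particular, a probabilistic bijection for two-step chains can be applied to two consecutive steps of a longer chain.

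For two of our operators $E$ and $E'$, the coefficient $\langle EE'\la,\rho\rangle$ of $\rho$ in $EE'\la$ is a sum over intermediate shapes. We regard its terms as a weighted set.

\begin{thm}\label{thm:main}
Let $m,n\ge1$ and $q,t\in(0,1)$. Let $E,E'$ be any two of the operators $U_k,D_k,U_k^*,D_k^*$ $(k\ge0)$, and let $\la,\rho$ be cylindric partitions. The rules constructed below give a probabilistic bijection between the terms of $\langle EE'\la,\rho\rangle$ and the terms of $\langle E'E\la,\rho\rangle$. If exactly one of $E,E'$ involves vertical strips, then every probability is a monomial times a ratio of products of theta functions.
\end{thm}

The proof is completed in \S\ref{sec:hh}. It uses the following probabilistic form of the involution principle.

\begin{lem}\label{lem:cancel}
Let $f:\mathcal X\sqcup\mathcal Z\to\mathcal X'\sqcup\mathcal Z'$ and $g:\mathcal Z\to\mathcal Z'$ be probabilistic bijections. Starting from $x\in\mathcal X$, apply $f$. As long as the result lies in $\mathcal Z'$, apply $g$ backward and then $f$. This process stops almost surely, and its output law gives the forward probabilities of a probabilistic bijection $\mathcal X\to\mathcal X'$. The latter depends continuously on $f$, $g$ and the positive weights.
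\end{lem}

\begin{proof}
The process is a finite Markov chain. If it ran forever with positive probability, it could reach a closed class $C\sqcup C'$ with $C\subseteq\mathcal Z$ and $C'\subseteq\mathcal Z'$. Summing \eqref{eq:compat} for $f$ over $C\times C'$ gives $\omega(C)\le\omega(C')$, with equality only if $f$ never sends an element outside $C$ into $C'$. In the same way $\omega(C')\le\omega(C)$, with equality only if the reverse of $g$ never sends an element outside $C'$ into $C$. Both must be equalities, so the class cannot be reached.

By symmetry, the mirror process from $\mathcal X'$, which uses $f$ backward and $g$ forward, also stops. Its output law defines the backward probabilities. Applying \eqref{eq:compat} at each step shows that $\omega(x)$ times the probability of a trajectory from $x$ to $x'$ equals $\omega(x')$ times the probability of the reversed trajectory. Summing over trajectories gives \eqref{eq:compat} for $x$ and $x'$.

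Each output probability is a sum of nonnegative continuous terms, so it is lower semicontinuous. Finitely many lower semicontinuous functions with sum $1$ are continuous.
\end{proof}

\subsection{Ribbons}

Call two real sequences $s,e$ of length $d$ \emph{interlacing} if $s_1>e_1>s_2>\dots>s_d>e_d>ps_1>0$. For such sequences, put
\[
z(s,e)=\prod_i\frac{e_i}{s_i},\qquad
K(s,e)=\frac{\prod_{i<j}\theta(s_j/s_i)\,\theta(e_j/e_i)}{\prod_{j\le i}\theta(e_i/s_j)\prod_{i<j}\theta(s_j/e_i)} .
\]
All arguments of $\theta$ here lie in $(p,1)$, so $K(s,e)>0$. If $d\ge1$, then also $z(s,e)\in(p,1)$.

Fix $\la\subseteq\ka$. In what follows, neighbors are taken inside $\ka/\la$. In a chain of type $\vv\h$ from $\la$ to $\ka$, a cell with an upper neighbor must lie in the vertical strip, and a cell with a left neighbor must lie in the horizontal strip. For type $\h\vv$, the same holds with ``lower'' and ``right.'' Hence, if a chain of either type exists, $\ka/\la$ has no $2\times2$ square, and its connected components are ribbons. Assume that this is the case.

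Number the finite ribbons of one period $1,\dots,d$ from bottom to top, taking those whose lowest row is among $1,\dots,n$. We have $d=0$ when the shape is empty or is a single infinite ribbon. Call the upper left cell of a finite ribbon its \emph{head}, and the lower right cell its \emph{tail}. In type $\vv\h$, every cell is forced except the heads, and each head may go in either strip. So these chains correspond to subsets $S\subseteq[d]$, listing the heads in the vertical strip. Likewise, chains of type $\h\vv$ correspond to subsets $R\subseteq[d]$, listing the tails in the vertical strip. The chains $R$ and $S$ have strips of the same sizes exactly when $|R|=|S|$.

Let $s_i$ be the position of the lower right corner of the $i$th tail, and $e_i$ the position of the upper left corner of the $i$th head. Then $qts_i\ge e_i\ge s_{i+1}$, where $s_{d+1}=ps_1$. Put
\[
e^S_i=\begin{cases}e_i/q&\text{if }i\in S,\\ e_i/t&\text{if }i\notin S,\end{cases}
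\qquad
s^R_j=\begin{cases}qs_j&\text{if }j\in R,\\ ts_j&\text{if }j\notin R.\end{cases}
\]
The pairs $(s,e^S)$ and $(s^R,e)$ are interlacing.

\begin{lem}\label{lem:ribbon}
There is a constant $\Gamma'>0$, depending only on $\la$ and $\ka$, such that the chain $S$ has weight $\Gamma'K(s,e^S)$ and the chain $R$ has weight $\Gamma'K(s^R,e)$. If these chains have types $\vv_j\h_l$ and $\h_l\vv_j$, and $d\ge1$, then $z(s,e^S)=z(s^R,e)=q^lt^j$.
\end{lem}

\begin{proof}
Let $X_{\vv}$ be the character of the cells with an upper neighbor, and $X_{\h}$ that of the cells with a left neighbor. The cells with a lower or a right neighbor have characters $tX_{\vv}$ and $qX_{\h}$. The heads have positions $\bar te_i$ and the tails have positions $qs_i$. Writing the character of $\ka/\la$ in two ways gives
\[
(1-t)X_{\vv}+(1-q)X_{\h}=q\sum s_i-\bar t\sum e_i .
\]
For the chain $S$, we have $X=X_{\vv}+\bar t\sum_{i\in S}e_i$ and $X'=X_{\h}+\bar t\sum_{i\notin S}e_i$, so
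\[
(1-t)X+(1-q)X'=q\Big(\sum s_i-\sum e_i^S\Big).
\]
For the chain $R$, we have $X=qX_{\h}+q\sum_{j\notin R}s_j$ and $X'=tX_{\vv}+q\sum_{j\in R}s_j$, so
\[
(1-\bar q)X+(1-\bar t)X'=\bar t\Big(\sum e_i-\sum s_i^R\Big).
\]
For any interlacing monomials $s,e$, we have $F(|\sum s_i-\sum e_i|^2)=F(1)^{2d}K(s,e)$. The first claim now follows from Lemma \ref{lem:char}, with $\Gamma'=\Gamma F(1)^{2d}$.

If the $i$th ribbon has $\alpha$ columns and $\beta$ rows, then $e_i/s_i=q^\alpha t^\beta$. This ribbon has $\alpha-1$ cells forced into the horizontal strip and $\beta-1$ cells forced into the vertical strip. The second claim follows.
\end{proof}

\subsection{Switching a horizontal and a vertical strip}

For $u<0$, let $\Phi(x)=\theta(ux)/(\theta(u)\theta(x))$. Frobenius' determinant formula \cite{Fr} (see also \cite{KN}) states that
\begin{equation}\label{eq:frob}
\det\big[\Phi(x_i/y_j)\big]=\frac{\theta(u\prod_i x_i/y_i)}{\theta(u)}\cdot
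\frac{\prod_{i<j}(-x_i/y_j)\,\theta(x_j/x_i)\,\theta(y_j/y_i)}{\prod_{i,j}\theta(x_i/y_j)} .
\end{equation}
For interlacing $s,e$, it becomes
\begin{equation}\label{eq:frobK}
\det\big[\Phi(e_i/s_j)\big]=\frac{\theta(uz(s,e))}{\theta(u)}\,K(s,e).
\end{equation}

\begin{defn}[Switching rule]\label{def:switch}
Fix $\la\subseteq\ka$ and sizes $j,l$, and put $z=q^lt^j$. If $d=0$, match the unique chain of type $\h\vv$ with the unique chain of type $\vv\h$. Otherwise, for chains $R$ of type $\h_l\vv_j$ and $S$ of type $\vv_j\h_l$, set
\[
J(R,S)=\frac{\theta(u)}{\theta(uz)}\,
\left|\det_{i\in S,\,i'\in R}\Phi\Big(\frac{e_i}{qs_{i'}}\Big)\cdot\det_{i\notin S,\,i'\notin R}\Phi\Big(\frac{e_i}{ts_{i'}}\Big)\right|,
\]
\[
\cP(R\to S)=\frac{J(R,S)}{K(s^R,e)},\qquad \ov\cP(R\leftarrow S)=\frac{J(R,S)}{K(s,e^S)} .
\]
\end{defn}

By \eqref{eq:frob}, these expressions factor completely.

\begin{prop}\label{prop:switch}
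For every $u<0$, the switching rule is a probabilistic bijection from the chains of type $\h_l\vv_j$ to the chains of type $\vv_j\h_l$ with endpoints $\la,\ka$.
\end{prop}

\begin{proof}
Lemma \ref{lem:ribbon} gives \eqref{eq:compat} and settles the case $d=0$. It remains to show that the probabilities sum to $1$ when $d\ge1$.

Let $a=|R|=|S|$ and $N(S,R)=\#\{(i,i')\in S\times R:i<i'\}$. Both $e_i/(qs_{i'})$ and $e_i/(ts_{i'})$ lie in $(1,1/p)$ if $i<i'$, and in $(p,1)$ otherwise. By \eqref{eq:frob}, the product of the two minors has sign $(-1)^\sigma$, where
\[
\sigma=\binom a2+N(S,R)+\binom{d-a}2+N(S^c,R^c).
\]
Inclusion--exclusion gives
\[
N(S^c,R^c)=\binom d2-\sum_{i\in S}(d-i)-\sum_{i'\in R}(i'-1)+N(S,R).
\]
Since $\binom d2=\binom a2+\binom{d-a}2+a(d-a)$, we get $\sigma\equiv\sum_{i\in S}i+\sum_{i'\in R}i'\pmod2$.

This is exactly the sign in the Laplace expansion. Hence $\frac{\theta(uz)}{\theta(u)}\sum_SJ(R,S)$ is the expansion of $\det[\Phi(e_i/s^R_{i'})]$ along the columns $R$, and $\frac{\theta(uz)}{\theta(u)}\sum_RJ(R,S)$ is the expansion of $\det[\Phi(e^S_i/s_{i'})]$ along the rows $S$. By \eqref{eq:frobK}, we obtain $\sum_SJ(R,S)=K(s^R,e)$ and $\sum_RJ(R,S)=K(s,e^S)$.
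\end{proof}

From now on, we take $u=-\sqrt{p/z}$, so that $\theta(uz)=\theta(u)$.

\subsection{Moving a cell from one strip to the other}

The next rule refines the Wronski relation of \cite{NS}. For interlacing $s,e$ with $d\ge1$, put $z=z(s,e)$ and $w=-\sqrt{p/(s_1s_d)}$, and define
\begin{equation}\label{eq:pi}
\pi_i(s,e)=\frac{\theta(we_i/z)\prod_{j\ne i}\theta(we_j)}{\prod_j\theta(ws_j)}\cdot
\frac{\prod_j\theta(e_i/s_j)}{\theta(z)\prod_{j\ne i}\theta(e_i/e_j)} .
\end{equation}

\begin{defn}[Flip rule]
Given a chain $S$ of type $\vv\h$ with $d\ge1$, choose $i\in[d]$ with probability $\pi_i(s,e^S)$, and move the $i$th head to the other strip.
\end{defn}

\begin{prop}\label{prop:flip}
Fix endpoints with $d\ge1$, and multiply the weight of each chain of type $\vv_j\h_l$ by $\theta(q^lt^j)>0$. Then the flip rule, used in both directions, is a probabilistic bijection between the chains with $j$ even and the chains with $j$ odd.
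\end{prop}

\begin{proof}
Let $s,e$ be any interlacing sequences. We use the classical identity \cite[\S20.53, Ex.~3]{WW}
\[
\sum_i\frac{\prod_j\theta(\alpha_i/\beta_j)}{\prod_{j\ne i}\theta(\alpha_i/\alpha_j)}=0\qquad\text{when }\ \alpha_1\cdots\alpha_{d+1}=\beta_1\cdots\beta_{d+1}.
\]
Take $\alpha=(e_1,\dots,e_d,1/w)$ and $\beta=(s_1,\dots,s_d,z/w)$. The last term is $-\theta(z)\prod_j\theta(ws_j)/\theta(we_j)$, and dividing by it gives $\sum_i\pi_i=1$.

For $j>i$, we have
\begin{equation}\label{eq:invert}
\frac{\theta(e_i/s_j)}{\theta(e_i/e_j)}=\frac{e_j}{s_j}\cdot\frac{\theta(s_j/e_i)}{\theta(e_j/e_i)} .
\end{equation}
This shows that $\pi_i>0$. It also shows that the second fraction in \eqref{eq:pi} cancels every factor of $\theta(z)K(s,e)$ that involves $e_i$. The first fraction does not depend on $e_i$, because $e_i/z$ and $w$ do not. Thus $\theta(z)K(s,e)\pi_i(s,e)$ is independent of $e_i$. Moving the $i$th head changes only the $i$th entry of $e^S$, so \eqref{eq:compat} follows from Lemma \ref{lem:ribbon}.
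\end{proof}

\subsection{Two horizontal strips}\label{sec:hh}

We now construct the \emph{exchange rule}, a probabilistic bijection from the chains of type $\h_l\h_k$ to the chains of type $\h_k\h_l$ with given endpoints $\la,\ka$.

\medskip\noindent\textbf{Reduction to a horizontal strip.}
We may assume that each column of $\ka/\la$ has at most two cells, since otherwise both sets are empty. Let $\la^\circ$ be $\la$ together with the lower cell of each two-cell column, and let $\ka^\circ$ be $\ka$ without the upper cells of these columns. Explicitly, $\la^\circ_r=\max(\la_r,\ka_{r+1})$ and $\ka^\circ_r=\min(\ka_r,\la_{r-1})$. Then $\ka^\circ/\la^\circ$ is a horizontal strip, and $\la\prec\nu\prec\ka$ is equivalent to $\la^\circ\subseteq\nu\subseteq\ka^\circ$.

Let $Z$, $X_1$, $X_1'$ be the characters of $\la^\circ/\la$, $\nu/\la^\circ$, $\ka^\circ/\nu$. In Lemma \ref{lem:char} we have $X=Z+X_1$ and $X'=tZ+X_1'$, so
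\[
\Xi(X,X')-\Xi(X_1,X_1')=(1+t)|Z|^2+tZ\,\ov{(X_1+X_1')}+\ov Z\,(X_1+X_1').
\]
The right side does not depend on $\nu$. Thus replacing $(\la,\ka)$ by $(\la^\circ,\ka^\circ)$ multiplies all weights by one constant, and lowers $k$ and $l$ by the same amount. We define the rule for $(\la,\ka)$ to be the rule for $(\la^\circ,\ka^\circ)$.

\medskip\noindent\textbf{The rule on a horizontal strip.}
We use induction on $k$, simultaneously for all horizontal strips. For $k=0$, each side consists of one chain of weight $\psi_{\ka/\la}$. Let $k\ge1$. For $0\le j\le k$, consider the following sets of chains from $\la$ to $\ka$, with their weights multiplied by $\theta(q^{k-j}t^j)$:
\[
\A_j=\{\text{chains of type }\h_l\,\vv_j\,\h_{k-j}\},\qquad
\B_j=\{\text{chains of type }\vv_j\,\h_{k-j}\,\h_l\}.
\]
In any such chain, the steps $\vv_j$ and $\h_{k-j}$ together form a nonempty horizontal strip, which has $d\ge1$. So Proposition \ref{prop:flip} applies to these two steps. It shows that the weights are positive, and gives probabilistic bijections
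\[
\bigsqcup_{j\text{ even}}\A_j\to\bigsqcup_{j\text{ odd}}\A_j,\qquad
\bigsqcup_{j\text{ odd}}\B_j\to\bigsqcup_{j\text{ even}}\B_j .
\]
For $j\ge1$, let $g_j:\A_j\to\B_j$ be the composition
\[
\h_l\,\vv_j\,\h_{k-j}\ \longrightarrow\ \vv_j\,\h_l\,\h_{k-j}\ \longrightarrow\ \vv_j\,\h_{k-j}\,\h_l
\]
of the switching rule with the exchange rule for $k-j<k$.

Let $f$ be the composition of a flip, the maps $g_j$ for $j$ odd, and another flip. It goes from $\bigsqcup_{j\text{ even}}\A_j$ to $\bigsqcup_{j\text{ even}}\B_j$. Let $g$ be the union of $g_2,g_4,\dots$. Lemma \ref{lem:cancel} gives a probabilistic bijection $\A_0\to\B_0$. After dividing the weights by $\theta(q^k)$, this is the exchange rule.

In words: flip, move $\h_l$ to the other end of the chain, and repeat, stopping as soon as a flip empties the vertical strip while $\h_l$ is last. For $k=1$, the flips are deterministic and there is only one round, so the exchange rule coincides with the switching rule.

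\begin{proof}[Proof of Theorem \ref{thm:main}]
The switching rule handles the pair $U,U^*$, and the exchange rule handles the pair $U,U$.

Conjugating diagrams and interchanging $(q,m)$ with $(t,n)$ inverts each $b_\la(x)$. It therefore turns $\psi$ and $\vp$ into $\psi'$ and $\vp'$. Also, $\vp_{\nu/\la}=\psi_{\nu/\la}\prod_xb_\nu(x)/b_\la(x)$, so the $\vp$-weights and $\psi$-weights of chains with fixed endpoints are proportional. Hence the conjugate of the exchange rule handles the pair $U^*,U^*$.

All the operators commute with translations of the plane. By Lemma \ref{lem:char}(1), $D_k$ is $U_{m-k}$ followed by a translation one row down. Applying the same lemma to $\nu\prec\la\up$ gives $\psi_{\nu/\la}=\vp_{\la\up/\nu}$. The conjugate of this identity says that $D^*_k$ is $U^*_{n-k}$ followed by a translation one column left. So every pair reduces, term by term, to one of the three pairs above. The last assertion follows from \eqref{eq:frob}.
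\end{proof}

\subsection{Probabilistic growth}

For the pair $U,D$, the construction reads as follows. Given $\mu\in\D_k(\la,\rho)$, apply the exchange rule to the chain $\la\prec\mu\up\prec\rho\up$, obtaining a chain $\la\prec\nu\prec\rho\up$ with $\nu\in\U_k(\la,\rho)$. By Lemma \ref{lem:char}(1), this is a probabilistic bijection
\begin{equation}\label{eq:local}
\big(\D_k(\la,\rho),\ \psi_{\rho/\mu}\vp_{\la/\mu}\big)\longrightarrow\big(\U_k(\la,\rho),\ \psi_{\nu/\la}\vp_{\nu/\rho}\big).
\end{equation}
After reduction, it is the rule $\h_l\h_k\to\h_k\h_l$ on the strip $(\la\cap\rho)\up/(\la\cup\rho)$. Its probabilities $\cP_{\la,\rho}(\mu\to\nu)$ are therefore symmetric in $\la$ and $\rho$.

\begin{thm}\label{thm:global}
Fix cylindric partitions $\la,\rho$, and fix the contents of the tableaux below.
\begin{enumerate}
\item \emph{(RSK)} Growth diagrams with the local rule \eqref{eq:local} give a probabilistic bijection from the pairs $(A,B)$ of shapes $\rho/\mu,\la/\mu$, with weight $\psi_A\vp_B$, to the pairs $(P,Q)$ of shapes $\nu/\la,\nu/\rho$, with weight $\psi_P\vp_Q$. Here $\mu$ and $\nu$ vary. It satisfies
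\[
\cP(A,B\to P,Q)=\cP(B,A\to Q,P).
\]
In particular, \eqref{eq:cauchy} holds.
\item \emph{(Dual RSK)} The rule for $U^*,D$ gives a probabilistic bijection in the same way when $A$ and $P$ are dual tableaux, with weights $\vp'_A\vp_B$ and $\vp'_P\vp_Q$.
\item \emph{(Bender--Knuth)} The exchange rule gives a probabilistic bijection between the $\psi$-weighted sets of tableaux of one shape whose contents differ by an adjacent transposition. In particular, $P_{\nu/\la}$ is a symmetric function.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a staircase path in the grid from $(0,M)$ to $(N,0)$, with a shape at each vertex. Weight it by $\psi$ on the edges along which $i$ changes and by $\vp$ on the others. Moving the path across one square by \eqref{eq:local} is a probabilistic bijection. Composing these moves takes $(A,B)$ to $(P,Q)$. The probability of a growth diagram is the product of the local probabilities over its squares, and this product is unchanged by transposition. This proves (1). Part (2) follows by the same composition, and (3) by applying the exchange rule to two consecutive steps of a tableau.
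\end{proof}

\section{Specializations}\label{sec:spec}

\subsection{Standard tableaux}

If $A$ or $B$ has one cell in each step, then every square has $k\le1$. The local rule is deterministic for $k=0$, and is the switching rule for $k=1$. If both tableaux have this property, then $k=1$ forces $\la=\rho$.

In that case, the ribbons of $\la\up/\la$ are its nonempty rows. Let $x_i=e_i/t$ be the position of the $i$th head, which is an addable cell of $\la$. Let $y_j=qs_j/t$ be the position of the removable cell of $\la$ below the $j$th tail. Write $\nu_i$ and $\mu_j$ for the shapes obtained by adding and removing these cells.

\begin{prop}
With $u=-\sqrt{qt^{n-1}}$, we have
\begin{equation}\label{eq:onebox}
\cP_{\la,\la}(\mu_j\to\nu_i)=\frac{\theta(ux_i/y_j)^2}{\theta(u)^2}
\prod_{l\ne j}\frac{\theta(x_i/s_l)}{\theta(y_j/s_l)}\prod_{l\ne i}\frac{\theta(y_j/x_l)}{\theta(x_i/x_l)} .
\end{equation}
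\end{prop}

\begin{proof}
Here $z=q^{m-1}t$. Consider the matrix with entries $\Phi(x_i/y_j)$ in column $j$ and $\Phi(x_i/s_l)$ in the columns $l\neq j$. By the proof of Proposition \ref{prop:switch}, the probability is its $(i,j)$ entry times the corresponding cofactor, divided by the determinant. By \eqref{eq:frob}, this equals the two products in \eqref{eq:onebox} times
\[
\frac{\theta(ux_i/y_j)\,\theta(uzy_j/x_i)}{\theta(u)\,\theta(uz)} .
\]
Now use $u^2z=p$ and $\theta(p/x)=\theta(x)$.
\end{proof}

\begin{ex}
Let $m=n=2$, and describe shapes by their rows $1$ and $2$. For $\la=(1,0)$ we have $x=(q^{-1},t)$, $y=(q^{-1}t^{-1},1)$ and $u=-\sqrt{qt}$. The shape $\mu=(0,0)$ goes to $(2,0)$ and to $(1,1)$ with respective probabilities
\[
\frac{q\,\theta(u/q)^2\,\theta(q)\theta(t)}{\theta(u)^2\,\theta(q^2)\theta(qt)}
\qquad\text{and}\qquad
\frac{\theta(ut)^2\,\theta(q)\theta(t)}{\theta(u)^2\,\theta(q^2)\theta(qt)} .
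\]
\end{ex}

\subsection{The limit $q,t\to0$}

\begin{prop}
Let $t=q^\beta$ with $\beta>0$ fixed. As $q\to0$, the rule \eqref{eq:local} converges to the cylindric RSK rule \eqref{eq:toggle}.
\end{prop}

\begin{proof}
If $|x|$ is a fixed power of $q$ lying in $(p,1)$, then $\theta(x)\to1$. In particular, $K\to1$ for every interlacing pair that occurs.

In the switching rule with $S=R$, both minors have the form \eqref{eq:frobK}. The arguments involving $u$ have absolute value between $\sqrt{pz}$ and $\sqrt{p/z}$. Hence $\cP(R\to R)\to1$. Inside a horizontal strip, this transition preserves the number of cells of each step in each row.

In \eqref{eq:pi} with $i=d$, the numbers $s_j$, the numbers $e_j$ for $j<d$, and $e_d/z$ all lie in $[s_d,s_1]$. Moreover, $p<|w|s_d\le|w|s_1<1$. Hence $\pi_d\to1$. So in the limit, a flip acts in the highest of the rows $1,\dots,n$ occupied by the two steps.

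It follows by induction on $k$ that the exchange rule also preserves these row counts in the limit. Indeed, the first flip turns one cell of $\h_k$, in its highest row, into $\vv_1$. The map $g_1$ preserves all row counts. The second flip then acts in the same row and empties the vertical strip, so the process stops. For \eqref{eq:local}, preservation of row counts says that $\nu_r-(\la\cup\rho)_r=(\la\cap\rho)_{r-1}-\mu_{r-1}$, which is \eqref{eq:toggle}.
\end{proof}

\subsection{The limit $m,n\to\infty$}

For large $m$ and $n$, regard an ordinary partition $\la$ as a cylindric partition by taking $\la_1,\dots,\la_n$ as one period. Fix ordinary partitions $\la,\rho$ and an integer $k$. Every $\nu\in\U_k(\la,\rho)$ is then ordinary. An element $\mu\in\D_k(\la,\rho)$ amounts to an ordinary partition $\hat\mu=(\mu_1,\dots,\mu_{n-1})$ together with an integer $a=-\mu_n\ge0$, which plays the role of a matrix entry.

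\begin{thm}\label{thm:limit}
As $m,n\to\infty$, the rule \eqref{eq:local} converges to a probabilistic bijection between the pairs $(\hat\mu,a)$ and the partitions $\nu$, with the ordinary Macdonald weights
\[
\frac{(t;q)_a}{(q;q)_a}\,\psi_{\rho/\hat\mu}\,\vp_{\la/\hat\mu}\qquad\text{and}\qquad\psi_{\nu/\la}\,\vp_{\nu/\rho}.
\]
For $\la=\rho$ and $k=1$, the limit is the local rule of $q\mathrm{RS}t$. The dual RSK and Bender--Knuth rules also converge to probabilistic bijections for the ordinary weights. In the dual case $a\in\{0,1\}$, and $a$ contributes no factor.
\end{thm}

\begin{proof}
Call a quantity \emph{constant} if it does not depend on $m,n$. Each chain in the construction has strips of bounded size, except for at most one horizontal strip, which covers all but boundedly many of the cells $(1,1),\dots,(m,1)$. So the finite sets involved are the same for all large $m,n$.

\emph{The weights have positive limits.} By Lemma \ref{lem:char}(1), the weight of the long strip is the $\vp$-weight of a bounded strip. For the bounded strips, $X$ and $Y$ in \eqref{eq:chars} have the form $f+q^{-m}g$, where $f$ and $g$ are constant Laurent polynomials. For a constant monomial $x$, the number $F(x)$ has a positive limit and $F(q^{\pm m}x)\to1$. The claim follows.

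\emph{The probabilities converge.} In a switching step, $z$ is a constant multiple of $q^m$ if there is a long strip, and is constant otherwise. Each argument $x$ of $\Phi$ is either a constant other than $1$ or, if there is a long strip, a constant multiple of $q^m$. In all cases $u$, $p/u$, $ux$ and $p/(ux)$ tend to $0$. So $\Phi(x)$ tends to $1/(1-x)$ or to $1$, respectively, and $K$ has a positive limit.

In a flip, $z$ is constant and $|w|s_1=p/(|w|s_d)=\sqrt{ps_1/s_d}\to0$. So the first fraction in \eqref{eq:pi} tends to $1$, and the second converges by \eqref{eq:invert}. By Lemma \ref{lem:cancel} and induction on $k$, the exchange rule converges too.

\emph{The limiting weights.} Only boundedly many rows or columns contribute to the weight of a bounded strip. In these, the cells with arm at least $m-O(1)$ or leg at least $n-O(1)$ contribute a factor $1+O(q^m+t^n)$. The remaining cells give the ordinary weights, together with factors coming from the $a$ extra cells in row $n$. In $\psi_{\rho/\mu}$, the factor from row $n$ tends to
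\[
\prod_{i\ge0}\frac{b(i,0)}{b(i+a,0)}=\frac{(t;q)_a}{(q;q)_a}.
\]
In $\vp_{\la/\mu}$, the factor from the column $-i$, for $0\le i<a$, tends to $b(i,0)\prod_{\ell\ge1}b(i,\ell)/b(i,\ell-1)=1$. In the dual case, the factor from row $n$ in $\vp'_{\rho/\mu}$ telescopes to $1$ in the same way.

\emph{Comparison with $q\mathrm{RS}t$.} Index the ribbons in \eqref{eq:onebox} by $0,\dots,d$. Then $x_0,\dots,x_d$ and $y_1,\dots,y_d$ are the positions of the addable and removable cells of the ordinary partition $\la$. The remaining position $y_0=q^{1-m}t^{-1}$ corresponds to $(\hat\mu,a)=(\la,1)$. For $j=0$, the limit of \eqref{eq:onebox} is
\[
\tau_i=\frac{\prod_{l=1}^d(x_i-s_l)}{\prod_{l\ne i}(x_i-x_l)} .
\]
For $j\ge1$, the limit is proportional, as $i$ varies, to $\tau_i/\big((1-x_i/y_j)(1-x_i/s_j)\big)$.

In \cite[\S4.2]{AF}, the probability of inserting a new cell $\nu_i/\la$ in row $r$ is
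\[
t^{r-1}\prod_{\text{row}}\frac{1-q^at^{\ell+1}}{1-q^{a+1}t^{\ell+1}}\prod_{\text{column}}\frac{1-q^{a+1}t^{\ell}}{1-q^{a+1}t^{\ell+1}} .
\]
Here $(a,\ell)$ runs over the arms and legs of the cells of $\la$ in the row and column of the new cell. Telescoping along the straight pieces of the boundary of $\la$ turns this into
\[
t^{r-1}\prod_{l>i}\frac{1-s_l/x_i}{1-x_l/x_i}\prod_{1\le l\le i}\frac{1-x_i/s_l}{1-x_i/x_{l-1}} .
\]
This equals $\tau_i$, since $\prod_{1\le l\le i}s_l/x_{l-1}=t^{r-1}$. The bumping probability of \cite{AF} is, by definition, proportional to the insertion probability divided by $(1-x_i/y_j)(1-qx_i/(ty_j))$. Since $s_j=ty_j/q$, it is proportional to our limit. Both are probability distributions, so they agree. The backward probabilities then agree by \eqref{eq:compat}.
\end{proof}

Using the limiting rule in growth diagrams with empty boundary and a matrix entry $a$ in each square, we obtain a correspondence from nonnegative integer matrices to pairs of semistandard Young tableaux. It restricts to $q\mathrm{RS}t$ on permutation matrices, and transposing the matrix swaps the two tableaux in distribution. By the $q$-binomial theorem, it proves Macdonald's identity
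\[
\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}=\sum_\nu P_\nu(\mathbf x;q,t)\,Q_\nu(\mathbf y;q,t).
\]

\begin{rem}
For $k\ge2$, we do not have a product formula for the exchange rule, although each of its elementary moves has one. We also do not claim that its $t=0$ and $q=0$ degenerations on Young's lattice agree with the algorithms of \cite{MP,BM} for general matrices.
\end{rem}

\end{document}
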